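\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inc}{\mathrel{\hat\in}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\K}{\mathscr K}
\newcommand{\CC}{\mathscr C}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Other}{\mathrm{Other}}

\begin{document}

\title{The finite basis problem for identical inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An identity $u=v$ asks that two words always take the same value in a
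semigroup. An \emph{identical inclusion} $u \inc V$ asks only that the
value of $u$ always be among the values of the words in the set $V$.
Identical inclusions were introduced by Lyapin in the 1970s, and the
classes which they define are called \emph{inclusive varieties};
see~\cite[\S 6]{Notebook} for their history. They draw distinctions
which identities cannot. For instance, $xy \inc \{x,y\}$ picks out the
chains among the semilattices, while $x \inc \{x^2,x^3,\dots\}$
defines the unions of periodic groups.

For either kind of law, one may ask whether those holding in a given
finite algebra all follow from finitely many of them. For identities,
Perkins~\cite{Perkins} showed that this can fail in a finite
semigroup. McKenzie~\cite{McKenzie}, answering a question of Tarski,
showed that no algorithm decides the matter for arbitrary finite
algebras. For identical inclusions, a finite semigroup with no finite
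basis is recorded in~\cite[\S 6]{Notebook}, and there Mashevitzky poses
the counterpart of Tarski's question: is it decidable whether the
inclusive variety generated by a finite set of finite semigroups is
finitely based~\cite[Problem~6.10]{Notebook}? He also asks whether a
finite semigroup can generate an inclusive variety with infinitely many
inclusive subvarieties~\cite[Problem~6.9]{Notebook}.

Our main purpose is to answer the first question, and we shall answer
the second on the way. Call a semigroup \emph{$d$-step nilpotent} if it
has a zero and every product of $d+1$ elements is zero. We will prove
that:
\begin{enumerate}[(a)]
\item There is a commutative semigroup of order $4$ whose identical
  inclusions have no finite basis;
\item There is a commutative semigroup of order $5$ whose inclusive
  variety contains a continuum of inclusive subvarieties;
\item No algorithm decides whether the identical inclusions of a finite
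  semigroup have a finite basis. More precisely, for a certain fixed
  $d$, this problem is $\Sigma^0_2$-complete for finite $d$-step
  nilpotent semigroups.
\end{enumerate}

The setting of (c) is one in which the problem for identities is
trivial: the $d$-step nilpotent semigroups form a variety with only
finitely many subvarieties, each of them finitely based. So (c) is not
inherited from any result about identities, and it has no bearing on
Tarski's original problem for semigroups.

The proof of (c) has two parts. In Section~\ref{sec:structures} we
associate to each finite relational structure $B$ a nilpotent semigroup
$S(B)$ and a class of finite structures $\K(B)$, and show that $S(B)$
is finitely based exactly when membership in $\K(B)$ is determined by
substructures of bounded size. In Section~\ref{sec:undecidable} we
choose $B$ so that the only large minimal obstructions to membership
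are odd cycles carrying halting computations.

Several of the ingredients have precedents. Jackson and
McKenzie~\cite{JM} encode graph colouring in finite semigroups, and
Jackson and Volkov~\cite{JV} translate universal Horn classes of graphs
into varieties of unary semigroups. The description of computations by
finite structures goes back to Trakhtenbrot~\cite{Trakhtenbrot}, and
the treatment of walks in Lemma~\ref{lem:collapse} is a simple case of
the construction of homomorphism duals~\cite{NT}. It is worth noting
that homomorphisms alone would not suffice for our purpose. By a
theorem of Larose, Loten and Tardif~\cite{LLT}, it is \emph{decidable}
whether the existence of a homomorphism to $B$ is determined by
substructures of bounded size.

\section{Inclusive varieties}\label{sec:inclusive}

In this section we give a membership criterion for inclusive varieties,
and use it to prove (a) and (b). We write $X^+$ for the free semigroup
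on a set $X$. An \emph{identical inclusion}, or just \emph{inclusion},
$u \inc V$ consists of a word $u$ and a set of words $V$ over a
countable set of variables; it is \emph{elementary} if $V$ is finite. A
semigroup $S$ \emph{satisfies} it if $\varphi(u) \in \varphi(V)$ for
every evaluation $\varphi$ of the variables in $S$. An identity is an
inclusion in which $V$ is a singleton.

\begin{definition}
  The \emph{inclusive variety} $\IV(S)$ generated by $S$ is the class
  of semigroups which satisfy every inclusion satisfied by $S$. A
  \emph{basis} for $S$ is a set of inclusions whose class of models is
  $\IV(S)$, and $S$ is \emph{finitely based} if it has a finite basis.
\end{definition}

\begin{remark}\label{rem:compact}
  Suppose that a finite semigroup $S$ satisfies $u \inc V$. The sets
  $\{\varphi : \varphi(u)=\varphi(v)\}$, for $v \in V$, form an open
  cover of the compact space of evaluations in $S$. Hence $S$ satisfies
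  $u \inc V_0$ for some finite $V_0 \subseteq V$. It follows that
  $\IV(S)$ is defined by elementary inclusions, and that a finite
  basis, if there is one, may be taken to be elementary. In particular,
  a semigroup lies in $\IV(S)$ as soon as its finitely generated
  subsemigroups do.
\end{remark}

\begin{definition}
  Fix a finite semigroup $S$. Let $X$ be a finite set and
  $\pi \colon X^+ \to T$ a homomorphism. A \emph{witness} for a word
  $u \in X^+$ is a homomorphism $\varphi \colon X^+ \to S$ such that
  \[
    \varphi(v)=\varphi(u) \quad\text{implies}\quad \pi(v)=\pi(u)
    \qquad\text{for all } v \in X^+ .
  \]
  We say that $\pi$ is \emph{covered} if every word has a witness. If
  $Y \subseteq X$ and $u \in Y^+$, then by a witness \emph{over $Y$} we
  mean one for the restriction of $\pi$ to $Y^+$.
\end{definition}

If $S$ has a zero and $\varphi$ is a witness for $u$ over $Y$ with
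$\varphi(u) \neq 0$, then sending the remaining letters to $0$ yields a
witness over $X$. We call this \emph{extension by zero}.

\begin{lemma}\label{lem:witness}
  Let $S$ be finite, and let $\pi \colon X^+ \to T$ be as above.
  \begin{enumerate}[\upshape(i)]
  \item If $T$ satisfies the elementary inclusions of $S$ in at most
    $|X|$ variables, then $\pi$ is covered.
  \item If $\pi$ is covered, then its image lies in $\IV(S)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (i), suppose that $u$ has no witness. For each of the finitely
  many $\varphi \colon X^+ \to S$, choose $v_\varphi$ with
  $\varphi(v_\varphi)=\varphi(u)$ and $\pi(v_\varphi) \neq \pi(u)$. If
  $V$ is the set of these words, then $u \inc V$ holds in $S$ and fails
  in $T$.

  For (ii), let $S$ satisfy $u \inc V$. An evaluation in the image of
  $\pi$ has the form $\pi\theta$ for an evaluation $\theta$ in $X^+$.
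  Let $\varphi$ be a witness for $\theta(u)$. Then
  $\varphi\theta(v)=\varphi\theta(u)$ for some $v \in V$, and so
  $\pi\theta(v)=\pi\theta(u)$.
\end{proof}

When $S$ is finite and $d$-step nilpotent, there are canonical
candidates for a finite basis. Let $\Phi_N(S)$ consist of the identity
$x_1 \cdots x_{d+1} = y_1 \cdots y_{d+1}$, together with those
inclusions of $S$ in the variables $x_1,\dots,x_N$ whose words all have
length at most $d+1$. This set is finite. Its models are $d$-step
nilpotent, so that truncating a word after $d+1$ letters does not
change its value in them. They therefore satisfy every inclusion of $S$
in at most $N$ variables. Thus \emph{$S$ is finitely based if and only
if $\Phi_N(S)$ is a basis for some $N$}.

Our first examples come from graphs, which for the rest of this section
are finite, undirected, without loops and with at least one edge. For
such a graph $G$, let $P(G)$ be the familiar commutative nilpotent
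semigroup whose elements are the vertices of $G$ together with $c$ and
$0$, where $xy=c$ if $x$ and $y$ are adjacent and all other products
are $0$. Consider also the inclusion
\[
  \iota_G \colon \quad z^3 \inc \{xy : x \text{ and } y
  \text{ are adjacent in } G\},
\]
whose variables are $z$ and the vertices of $G$. Since all cubes in
$P(H)$ are zero, $\iota_G$ fails in $P(H)$ exactly when there is a
graph homomorphism $G \to H$.

\begin{proposition}\label{prop:graphs}
  $P(G)$ lies in $\IV(P(H))$ if and only if there is a graph
  homomorphism $G \to H$.
\end{proposition}

\begin{proof}
  If there is none, then $\iota_G$ holds in $P(H)$ and fails in $P(G)$.
  Conversely, let $h \colon G \to H$ be a homomorphism and $X$ the
  vertex set of $G$. We show that the canonical surjection
  $\pi \colon X^+ \to P(G)$ is covered. For a single letter, send that
  letter to a vertex and the others to $0$. For a word $xy$ with
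  $x \neq y$, send $x$ and $y$ to the ends of an edge and the other
  letters to $0$; the only words with value $c$ are then $xy$ and $yx$,
  and $\pi(xy)=\pi(yx)$. Every remaining word is sent to $0$ by both
  $\pi$ and $h$. Since $h$ kills no letter and no edge, it is a witness
  for all of these.
\end{proof}

\begin{corollary}
  The four-element semigroup $P(K_2)$ is not finitely based. The
  inclusive variety of the five-element semigroup $P(K_3)$ contains a
  continuum of inclusive subvarieties.
\end{corollary}

\begin{proof}
  Let $G$ be an odd cycle of length greater than $N$. Any $N$ elements
  of $P(G)$ lie in a subsemigroup $P(G')$ with $G'$ a path. So by
  Proposition~\ref{prop:graphs}, $P(G)$ satisfies all inclusions of
  $P(K_2)$ in $N$ variables, but does not lie in $\IV(P(K_2))$.

  For the second claim we use the theorem of~\cite{FHLN} that every
  interval of the homomorphism order of finite graphs is either a gap
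  or contains a copy of each countable poset. The interval from $K_2$
  to $K_3$ is not a gap, as it contains the pentagon. It therefore
  contains graphs $G_1,G_2,\dots$ with no homomorphisms between
  distinct members. For a set $J$ of positive integers, consider the
  subclass of $\IV(P(K_3))$ defined by the $\iota_{G_j}$ with
  $j \in J$. It contains $P(G_i)$ exactly when $i \notin J$, so that
  different sets $J$ give different subclasses.
\end{proof}

\section{The semigroup of a structure}\label{sec:structures}

We now pass from graphs to general relational structures. The
construction must be refined, since we shall need our semigroups to
remember which relations fail as well as which ones hold.

Throughout this section we fix an integer $k \geqslant 2$, a finite
relational signature whose arities lie between $1$ and $k$, and a
finite structure $B$ with at least $k$ elements. All structures are
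finite, and may be empty. Substructures are induced, and embeddings are
isomorphisms onto substructures. Equalities count among the atomic
formulae.

\begin{definition}
  Let $\K(B)$ be the class of structures $A$ such that:
  \begin{enumerate}
  \item[(K1)] $A$ embeds in $B^I$ for some non-empty finite set $I$;
  \item[(K2)] Every substructure of $A$ with at most $k$ elements
    embeds in $B$.
  \end{enumerate}
  A class of structures is \emph{finitely constrained} if there is an
  $M$ such that a structure belongs to it if and only if all its
  substructures with at most $M$ elements do.
\end{definition}

Note that $\K(B)$ is closed under substructures.

Let $\Gamma_1,\dots,\Gamma_r$ list the conjunctions of all sets of
atomic formulae in the variables $z_1,\dots,z_k$, with $\Gamma_1$ the
empty conjunction. Introduce new letters $\nu_0,\dots,\nu_r$, write
$\nu=\nu_0\nu_1\cdots\nu_r$, and put $d=r+k+2$. The number $d$ depends
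only on $k$ and the signature, and $d \geqslant 2k$.

\begin{definition}
  For a structure $A$, let $\Omega_A = A \sqcup \{\nu_0,\dots,\nu_r\}$,
  and let $R_A$ be the following set of words of length $d$ over
  $\Omega_A$:
  \[
    R_A = \{\nu\,\nu_0^{k+1}\} \cup
    \{\nu\,\nu_i\,a_1\cdots a_k : 1 \leqslant i \leqslant r,\
      A \models \Gamma_i(a_1,\dots,a_k)\}.
  \]
  The semigroup $S(A)$ is the quotient of $\Omega_A^+$ which identifies
  the words of $R_A$ to an element $c$, and all other words of length
  at least $d$ to an element $0$. We write
  $\pi_A \colon \Omega_A^+ \to S(A)$ for the quotient map.
\end{definition}

Thus $S(A)$ is finite and $d$-step nilpotent. A product of $d$ of its
elements equals $c$ if the factors are letters spelling a word of
$R_A$, and equals $0$ otherwise. If $A'$ is a substructure of $A$, then
$S(A')$ is a subsemigroup of $S(A)$. We extend each homomorphism
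$h \colon A \to B$ to $\Omega_A$ by fixing the $\nu_i$, and it then
carries $R_A$ into $R_B$.

From now on, witnesses take their values in $S(B)$. Whatever $\pi$ may
be, \emph{each word of length less than $d$ has a witness}. Indeed,
$|\Omega_B| \geqslant d-1$, so we may send the letters of the word
injectively into $\Omega_B$ and all other letters to $0$; no other word
then has the same value.

\begin{lemma}\label{lem:separate}
  If $A$ satisfies \textup{(K1)} and $u \in \Omega_A^+$ is not in
  $R_A$, then there is a homomorphism $h \colon A \to B$ for which the
  word $h(u)$ is not in $R_B$.
\end{lemma}

\begin{proof}
  If $u=\nu\,\nu_i\,a_1\cdots a_k$ with $i \geqslant 1$ and all
  $a_j \in A$, then some conjunct of $\Gamma_i$ fails at
  $(a_1,\dots,a_k)$. It continues to fail in some coordinate of an
  embedding $A \to B^I$, and we take $h$ to be that coordinate. If $u$
  is not of this form, then any coordinate will do.
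\end{proof}

\begin{proposition}\label{prop:member}
  If $A \in \K(B)$, then $S(A) \in \IV(S(B))$.
\end{proposition}

\begin{proof}
  We show that $\pi_A$ is covered. Let $u$ have length at least $d$.
  If $u \in R_A$, use (K2) to embed in $B$ the elements of $A$ which
  occur in $u$; fix the $\nu_i$, and send the other letters to $0$. The
  resulting homomorphism has value $c$ at $u$, and has this value only
  at words of $R_A$. If $u \notin R_A$, then the map $h$ of
  Lemma~\ref{lem:separate} sends $u$ to $0$ in $S(B)$. It kills no word
  of $R_A$ and no word of length less than $d$, so it is a witness.
\end{proof}

To produce a finite basis, we must also control semigroups which are
not of the form $S(A)$. The next result reads off a structure from any
semigroup which satisfies enough inclusions.

\begin{proposition}\label{prop:decode}
  Let $M \geqslant d$ and $N=d(M+1)$. Let $T$ be a model of
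  $\Phi_N(S(B))$, and let $\pi \colon X^+ \to T$ be a homomorphism with
  $X$ finite. There is a structure $A$ such that:
  \begin{enumerate}[\upshape(i)]
  \item Each substructure of $A$ with at most $M$ elements lies in
    $\K(B)$;
  \item If $A \in \K(B)$, then $\pi$ is covered;
  \item If $\pi=\pi_{A_0}$ for a structure $A_0$, then $A \cong A_0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:witness}, witnesses exist over every set of at most
  $N$ letters. Call a word \emph{live} if it has length $d$ and its
  image under $\pi$ is non-zero. If there are no live words, then
  sending every letter to one element of $B$ gives a witness for all
  words of length at least $d$, and we take $A$ to be empty. So assume
  that there is a live word, and let $X_0$ be the set of letters
  occurring in live words.

  \smallskip\noindent\emph{Names and points.}
  Let $u$ be live, let $Y$ be its set of letters, and let $\varphi_u$
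  be a witness for $u$ over $Y$. If $\varphi_u(u)$ were $0$, we should
  have $\pi(u)=\pi(uu)=0$. So $\varphi_u(u)=c$; hence $\varphi_u$ maps
  $Y$ into $\Omega_B$, and
  \begin{equation}\label{eq:live}
    \text{every word over $Y$ which $\varphi_u$ sends to $c$ is live.}
  \end{equation}
  Call a word $m=m_0\cdots m_r$ a \emph{frame} if $m\,m_0^{k+1}$ is
  live. By~\eqref{eq:live}, every word over $Y$ which $\varphi_u$ sends
  to $\nu$ is a frame. In particular, the first $r+1$ letters of $u$
  are distinct and form a frame. We fix one frame $n=n_0\cdots n_r$
  arising in this way.

  It also follows from~\eqref{eq:live} that each $x \in X_0$ can be
  given one of the following roles, certified by a live word $w_x$:
  \begin{itemize}
  \item an \emph{$i$-name}, with $w_x=m\,m_0^{k+1}$ for a frame $m$
    having $m_i=x$;
  \item a \emph{point}, with $w_x=m\,m_1\,x^k$ for a frame $m$.
  \end{itemize}
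  Indeed, take a live word $u$ containing $x$. The first case applies
  if $\varphi_u(x)=\nu_i$, and the second if $\varphi_u(x) \in B$. We
  fix one role and one certificate for each $x \in X_0$, making $n_i$
  an $i$-name, and write $D$ for the set of points.

  \smallskip\noindent\emph{Colourings.}
  Call $Z \subseteq X_0$ \emph{small} if $|Z| \leqslant M$. For such a
  $Z$, let $\hat Z$ consist of the letters of $n$ and of the words
  $w_x$ with $x \in Z$. Then $|\hat Z| \leqslant N$, and each letter of
  $\hat Z$ occurs in a live word over $\hat Z$. Let $F_Z$ be the set of
  functions $f \colon \hat Z \to \Omega_B$ which carry every live word
  over $\hat Z$ into $R_B$. By the form of the certificates, each such
  $f$ sends $n$ to $\nu$, the $i$-names of $Z$ to $\nu_i$, and the
  points of $Z$ into $B$.

  Suppose that $\pi(u)=0$, and that $\varphi$ is a witness for $u$ over
  $\hat Z$ with $\varphi(u)=0$. Then $\varphi$ kills no live word, and
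  so restricts to a member of $F_Z$. Taking $u$ of length $d+1$ shows
  that $F_Z$ is non-empty. Moreover, if $\bar x=x_1\cdots x_k$ consists
  of points of $Z$ and $1 \leqslant i \leqslant r$, then
  \begin{equation}\label{eq:test}
    n\,n_i\,\bar x \text{ is live} \iff
    B \models \Gamma_i(f(\bar x)) \text{ for all } f \in F_Z .
  \end{equation}
  The forward implication holds by the definition of $F_Z$. For the
  other, suppose that $u=n\,n_i\,\bar x$ is not live, and let $\varphi$
  be a witness for it over $\hat Z$. If $\varphi(u)=c$, then also
  $\varphi(n\,n_0^{k+1})=c$, which is impossible since $n\,n_0^{k+1}$
  is live. So $\varphi(u)=0$, and $\varphi$ gives a member of $F_Z$ at
  which $\Gamma_i$ fails.

  \smallskip\noindent\emph{The structure.}
  For each small $Z$, define $e_Z \colon Z \cap D \to B^{F_Z}$ by
  $e_Z(x)=(f(x))_{f \in F_Z}$, and pull back along $e_Z$ the relations
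  of $B^{F_Z}$, including equality. Each atomic formula is one of the
  $\Gamma_i$, and the left side of~\eqref{eq:test} does not involve
  $Z$. So these pullbacks agree where they overlap, and define
  relations on $D$. Write $\approx$ for the one coming from equality.
  Since any $2k$ points form a small set, $\approx$ is an equivalence
  relation under which the other relations are invariant. Let $A$ be
  the quotient structure $D/{\approx}$. Let
  $q \colon X_0 \to \Omega_A$ send each point to its class and each
  $i$-name to $\nu_i$.

  By construction, $e_Z$ induces an embedding of $q(Z \cap D)$ in
  $B^{F_Z}$. Hence for each word $u$ of length $d$ over a small set
  $Z$,
  \begin{equation}\label{eq:shape}
    q(u) \in R_A \iff f(u) \in R_B \text{ for all } f \in F_Z .
  \end{equation}
  In particular, $q$ carries live words into $R_A$. Also,
  \eqref{eq:test} now says that $n\,n_i\,\bar x$ is live exactly when
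  $A \models \Gamma_i(q(\bar x))$. If $\pi=\pi_{A_0}$, then the only
  frame is $\nu$ and the points are the elements of $A_0$, so this
  proves (iii).

  The embeddings $e_Z$ give (K1) for substructures with at most $M$
  elements. For (K2), let $\bar x$ be a $k$-tuple of points, and let
  $\Gamma_i$ be the conjunction of all atomic formulae true at
  $q(\bar x)$. The word $u=n\,n_i\,\bar x$ is live, so
  $\varphi_u(\bar x)$ is a tuple in $B$ satisfying $\Gamma_i$.
  Conversely, if an atomic formula $\Gamma_j$ holds at
  $\varphi_u(\bar x)$, then $n\,n_j\,\bar x$ is live
  by~\eqref{eq:live}, and so $\Gamma_j$ holds at $q(\bar x)$. Thus
  $q(\bar x)$ and $\varphi_u(\bar x)$ satisfy the same atomic formulae,
  and enumerate isomorphic substructures. This proves (i).

  \smallskip\noindent\emph{Witnesses.}
  Finally, suppose that $A \in \K(B)$. A live word $u$ is witnessed by
  the extension of $\varphi_u$ by zero, so it remains to treat a word
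  $u$ of length at least $d$ with $\pi(u)=0$. Consider the functions
  $g \colon X \to \Omega_B$ which extend $hq$ for some homomorphism
  $h \colon A \to B$; there are such functions by (K1). They kill no
  live word and no word of length less than $d$. So any such $g$ which
  sends $u$ to $0$ is a witness for $u$.

  If $u$ has length greater than $d$, any $g$ will do. Suppose that $u$
  has length $d$ and contains a letter $y \notin X_0$. Put $g(y)=\nu_1$
  if $y$ occurs in one of the last $k$ places of $u$, and take
  $g(y) \in B$ otherwise; in either case $g(u) \notin R_B$. In the
  remaining case, the letters of $u$ form a small set $Z$. Take a
  witness $\varphi$ for $u$ over $\hat Z$. If $\varphi(u)=c$, we extend
  it by zero. If $\varphi(u)=0$, then $\varphi$ gives a member of
  $F_Z$, so that $q(u) \notin R_A$ by~\eqref{eq:shape}, and
  Lemma~\ref{lem:separate} provides the required $h$. This proves (ii).
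\end{proof}

\begin{theorem}\label{thm:transfer}
  The semigroup $S(B)$ is finitely based if and only if $\K(B)$ is
  finitely constrained.
\end{theorem}

\begin{proof}
  Suppose that $\K(B)$ is finitely constrained with bound $M$. We may
  assume that $M \geqslant d$; put $N=d(M+1)$. If $T$ is a model of
  $\Phi_N(S(B))$, then by parts (i) and (ii) of
  Proposition~\ref{prop:decode}, every $\pi \colon X^+ \to T$ with $X$
  finite is covered. By Lemma~\ref{lem:witness} and
  Remark~\ref{rem:compact}, $T$ lies in $\IV(S(B))$. So $\Phi_N(S(B))$
  is a basis.

  Conversely, suppose that $S(B)$ has a basis of inclusions in at most
  $p$ variables. Let $A$ be a structure whose substructures with at
  most $dp$ elements lie in $\K(B)$. Any $p$ elements of $S(A)$ lie in
  $S(A')$ for one such substructure $A'$. By
  Proposition~\ref{prop:member}, $S(A)$ therefore satisfies the basis,
  and so satisfies every $\Phi_N(S(B))$. Now apply parts (i) and (iii)
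  of Proposition~\ref{prop:decode} to $\pi_A$, with
  $M=\max(d,|A|)$, to conclude that $A \in \K(B)$.
\end{proof}

\section{Undecidability}\label{sec:undecidable}

It remains to show that one cannot decide whether $\K(B)$ is finitely
constrained. Let $(W_e)_{e \in \mathbb N}$ be the standard enumeration
of the recursively enumerable sets. Recall that
$\{e : W_e \text{ is finite}\}$ is
$\Sigma^0_2$-complete~\cite[\S IV.3]{Soare}. We will construct
structures $B_e$, with the signature and $k$ independent of $e$, such
that $\K(B_e)$ is finitely constrained exactly when $W_e$ is finite.

We first write computations on odd cycles. Fix a deterministic Turing
machine, with one tape infinite to the right, which on input
$0^e1^{m+1}$ halts if and only if $m \in W_e$. It starts on the first
cell and never tries to move to the left of it. By making it scan its
input and then doubling every step, we may arrange that its running
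time $t(e,m)$, when finite, is even and at least $e+m+2$. Let $\Lambda$
be the finite set of possible contents of a cell: a tape symbol,
together with the state if the head is present. We write $\square$ for
the blank symbol.

Let $\tau$ be the signature with binary symbols $E$, $<$, $\Succ$ and
$C_\lambda$ for $\lambda \in \Lambda$, and unary symbols $\Min$,
$\Max$, $\Zero$ and $\Other$. We read $C_\lambda(s,x)$ as saying that
cell $x$ contains $\lambda$ in row $s$. Let $\psi$ be the universal
sentence expressing the following conditions.
\begin{enumerate}[(1)]
\item The relation $<$ is a strict linear order.
\item Nothing lies below an element of $\Min$; and if $E(x,y)$,
  $E(x,z)$ and $x<y<z$, then $\Min(x)$. The dual statements hold for
  $\Max$. If $\Min(x)$ and $\Max(y)$, then $E(x,y)$.
\item $\Succ(x,y)$ holds exactly when $E(x,y)$ and $x<y$, but not both
  $\Min(x)$ and $\Max(y)$.
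\item For each $s$ and $x$, exactly one $C_\lambda(s,x)$ holds.
\item In the $\Min$ row, the head is on the $\Min$ cell and no other,
  in the initial state. The symbol in the $\Min$ cell is $0$ or $1$,
  that in the $\Max$ cell is $\square$, and those in successive cells
  read $00$, $01$, $11$, $1\square$ or $\square\square$. Moreover,
  $\Zero(x)$ holds exactly when the symbol in cell $x$ of this row is
  $0$, and $\Other(x)$ exactly when it is not.
\item If $\Succ(s,s')$, then the content of each cell in row $s'$ is
  obtained by the transition rule from those of the cell and its
  neighbours in row $s$. Here the $\Min$ cell has no left neighbour,
  and the $\Max$ cell is treated as having a blank right neighbour.
\item A state occurring in row $s$ is halting if and only if $\Max(s)$.
\end{enumerate}

The index $e$ will be specified by a separate condition. Say that an
element $x$ is \emph{reached in $j$ steps} if there are
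$x_0,\dots,x_j=x$ with $\Min(x_0)$ and $\Succ(x_i,x_{i+1})$ for all
$i<j$. The condition is:
\begin{enumerate}
\item[$(*_e)$] No element of $\Other$ is reached in fewer than $e$
  steps, and no element of $\Zero$ is reached in exactly $e$ steps.
\end{enumerate}

\begin{lemma}\label{lem:cycles}
  The undirected cycle of length $\ell \geqslant 3$, with edge relation
  $E$, expands to a model of $\psi$ and $(*_e)$ if and only if
  $\ell=t(e,m)+1$ for some $m \in W_e$.
\end{lemma}

\begin{proof}
  Consider such an expansion. By (1) and (2), $\Min$ holds of the least
  vertex alone and $\Max$ of the greatest alone, and every other vertex
  has one smaller and one larger neighbour. So both arcs from the least
  vertex to the greatest are increasing. By (2) one of them is a single
  edge, and hence the other visits all vertices in order. Thus $\Succ$
  is the successor relation of $<$.

  By (4) and (5), the first row is the initial configuration on some
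  input $0^{e'}1^{m+1}$, and $(*_e)$ says precisely that $e'=e$. In
  $\ell-1$ steps the head cannot leave the first $\ell$ cells. So by
  (6) and (7), the rows list the configurations of a computation which
  halts after exactly $\ell-1$ steps. Conversely, since
  $t(e,m) \geqslant e+m+2$, the table of any halting computation on
  $0^e1^{m+1}$ gives an expansion of the required kind.
\end{proof}

We should like to take the bipartite models of $\psi$ and $(*_e)$ as
our class, but they need not map to any one finite model of $\psi$. We
therefore admit some elements, called \emph{hubs}, which are exempt
from $\psi$. In return, hubs must have so many neighbours that they
cannot lie on a long induced cycle. We also add an equivalence
relation, which will allow us to form disjoint unions.

Extend $\tau$ by a unary symbol for the hubs and a binary symbol
$\sim$. Fix $k \geqslant 3$ at least as large as the number of
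variables in $\psi$.

\begin{definition}
  A structure in this signature is \emph{admissible} if:
  \begin{enumerate}
  \item[(A1)] $\sim$ is an equivalence relation, and $E$ is symmetric,
    irreflexive and contained in $\sim$;
  \item[(A2)] If $x$ is a hub, $x \sim y$ and $E(y,z)$, then $E(x,y)$
    or $E(x,z)$;
  \item[(A3)] In each $\sim$-class, the elements which are not hubs
    form a model of $\psi$.
  \end{enumerate}
  Let $\CC_e$ be the class of admissible structures which satisfy
  $(*_e)$ and in which the graph $E$ is bipartite.
\end{definition}

Admissibility is a universal condition in $k$ variables. The class
$\CC_e$ is closed under substructures and disjoint unions, and it has
members of every size, consisting of unrelated hubs.

\begin{proposition}\label{prop:constrained}
  The class $\CC_e$ is finitely constrained if and only if $W_e$ is
  finite.
\end{proposition}

\begin{proof}
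  If $W_e$ is infinite, then Lemma~\ref{lem:cycles} gives models of
  $\psi$ and $(*_e)$ on arbitrarily long odd cycles. Equip each of them
  with a single $\sim$-class and no hubs. The resulting structures are
  not in $\CC_e$, although all their proper substructures are.

  If $W_e$ is finite, choose $M$ to be at least $k$, $e+1$, and each
  $t(e,m)+1$ with $m \in W_e$. Suppose that all substructures of $A$
  with at most $M$ elements lie in $\CC_e$. Then $A$ is admissible and
  satisfies $(*_e)$. If it is not bipartite, take a shortest odd cycle.
  This is induced, lies in one $\sim$-class, and has length greater
  than $M$, so at least $5$. For each of its vertices $x$, it therefore
  has an edge with neither end adjacent to $x$; so by (A2) it contains
  no hubs. By (A3) it is a model of $\psi$, and it satisfies $(*_e)$.
  This contradicts Lemma~\ref{lem:cycles} and the choice of $M$.
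\end{proof}

Next we show that $\CC_e$ is of the form $\K(B_e)$. Put
$L_e=k+(k+1)2^{e+2}$.

\begin{lemma}\label{lem:collapse}
  Let $A \in \CC_e$, and let $Y \subseteq A$ have at most $k$ elements.
  There is an $A' \in \CC_e$ with at most $L_e$ elements, and a
  homomorphism $h \colon A \to A'$ whose restriction to $Y$ is an
  embedding.
\end{lemma}

\begin{proof}
  Choose a proper $2$-colouring $\chi$ of the graph $E$. For $a \in A$,
  let $\kappa(a)$ be the $\sim$-class of $a$ if this meets $Y$, and a
  fixed symbol $\infty$ otherwise. Let $\rho(a)$ be the set of
  $j \in \{0,\dots,e\}$ such that $a$ is reached in $j$ steps. Identify
  two elements of $A \setminus Y$ when $\chi$, $\kappa$ and $\rho$ all
  agree on them, and let $h \colon A \to A'$ be the quotient map. Then
  $|A'| \leqslant L_e$, and the three functions descend to $A'$. We
  regard $Y$ as a subset of $A'$, and call the other elements of $A'$
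  \emph{new}.

  The hubs of $A'$ are to be the hubs in $Y$ together with all new
  elements, and $x \sim y$ is to mean that $\kappa(x)=\kappa(y)$. Each
  symbol of $\tau$ other than $E$ is interpreted by the image of its
  interpretation in $A$. To define $E$, call $x \in A'$ \emph{active}
  if its $\sim$-class contains the image of an edge of $A$, and $x$ is
  either new or has a neighbour in $A$. Two elements of $Y$ are to be
  adjacent when they are so in $A$. Any other two elements are to be
  adjacent when they are active, equivalent under $\sim$, and of
  opposite colours.

  With these definitions, $h$ is a homomorphism which embeds $Y$,
  condition (A1) holds, and $\chi$ shows that $A'$ is bipartite.
  Condition (A3) holds since every element which is not a hub lies in
  $Y$. By induction on $j \leqslant e$, an element $x$ reached in $j$
  steps in $A'$ has $j \in \rho(x)$. All its preimages are then reached
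  in $j$ steps in $A$, so that $(*_e)$ passes from $A$ to $A'$.

  For (A2), let $x$ be a hub of $A'$ and $yz$ an edge in its class,
  named so that $\chi(y) \neq \chi(x)$. The ends of every edge are
  active, so $y$ is active. The hub $x$ is active too: this is clear if
  it is new, and if $x \in Y$ then its class in $A$ contains an edge,
  so that $x$ has a neighbour by (A2) for $A$. Hence $x$ and $y$ are
  adjacent, unless perhaps both lie in $Y$. In that case $y$ has a
  neighbour $y'$ in $A$, and $\chi(y')=\chi(x)$. So $x$ is not adjacent
  to $y'$, and (A2) for $A$ makes it adjacent to $y$.
\end{proof}

Let $B_e$ be the disjoint union of all members of $\CC_e$ whose
underlying set is $\{1,\dots,p\}$ for some $p \leqslant L_e$. This
structure is computable from $e$, has at least $k$ elements, and lies
in $\CC_e$.

\begin{proposition}\label{prop:template}
  $\K(B_e)=\CC_e$.
\end{proposition}

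\begin{proof}
  A member of $\K(B_e)$ is admissible by (K2). By (K1) it has a
  homomorphism to $B_e$, so it is bipartite and satisfies $(*_e)$.
  Conversely, let $A \in \CC_e$. For each $Y \subseteq A$ with at most
  $k$ elements, Lemma~\ref{lem:collapse} gives a homomorphism
  $A \to B_e$ which embeds $Y$. This proves (K2), and these
  homomorphisms are the coordinates of an embedding as in (K1).
\end{proof}

We can now put the pieces together. Let $d$ be the number which
Section~\ref{sec:structures} associates to our fixed signature and $k$.

\begin{theorem}
  The set of multiplication tables of finitely based finite $d$-step
  nilpotent semigroups is $\Sigma^0_2$-complete. In particular, no
  algorithm decides whether the inclusive variety generated by a finite
  semigroup can be defined by finitely many identical inclusions,
  whether or not these are required to be elementary.
\end{theorem}

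\begin{proof}
  The semigroup $S(B_e)$ is finite, $d$-step nilpotent and computable
  from $e$. By Theorem~\ref{thm:transfer} and
  Propositions~\ref{prop:template} and~\ref{prop:constrained}, it is
  finitely based if and only if $W_e$ is finite. So the set is
  $\Sigma^0_2$-hard.

  For the upper bound, let $S$ be finite and $d$-step nilpotent.
  Finitely generated nilpotent semigroups are finite. So $S$ is
  finitely based if and only if there is an $N$ such that every finite
  model $T$ of $\Phi_N(S)$ lies in $\IV(S)$. By
  Lemma~\ref{lem:witness}, such a $T$ lies in $\IV(S)$ exactly when the
  canonical surjection $T^+ \to T$ is covered. This is decidable, since
  there are finitely many candidate witnesses and only words of length
  at most $d+1$ need be examined. The condition on $S$ is therefore
  $\Sigma^0_2$. The last clause of the theorem follows from
  Remark~\ref{rem:compact}.
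\end{proof}

\begin{remark}
  We have made no attempt to minimise $d$, and we do not know whether
  the problem is decidable for $2$-step nilpotent semigroups, the class
  containing the examples of Section~\ref{sec:inclusive}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Notebook}
S.~Bershadsky, S.~Kublanovsky and G.~Mashevitzky (eds.), \emph{The
Lyapin's notebook: a collection of unsolved problems in Semigroup
Theory}, arXiv:2604.04763 (2026).

\bibitem{FHLN}
J.~Fiala, J.~Hubi\v cka, Y.~Long and J.~Ne\v set\v ril, \emph{Fractal
property of the graph homomorphism order}, European J. Combin.
\textbf{66} (2017), 101--109.

\bibitem{JM}
M.~Jackson and R.~McKenzie, \emph{Interpreting graph colorability in
finite semigroups}, Internat. J. Algebra Comput. \textbf{16} (2006),
119--140.

\bibitem{JV}
M.~Jackson and M.~Volkov, \emph{The algebra of adjacency patterns: Rees
matrix semigroups with reversion}, in: Fields of Logic and Computation,
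Lecture Notes in Comput. Sci. \textbf{6300}, Springer, 2010, 414--443.

\bibitem{LLT}
B.~Larose, C.~Loten and C.~Tardif, \emph{A characterisation of
first-order constraint satisfaction problems}, Log. Methods Comput.
Sci. \textbf{3} (2007), no.~4.

\bibitem{McKenzie}
R.~McKenzie, \emph{Tarski's finite basis problem is undecidable},
Internat. J. Algebra Comput. \textbf{6} (1996), 49--104.

\bibitem{NT}
J.~Ne\v set\v ril and C.~Tardif, \emph{Duality theorems for finite
structures (characterising gaps and good characterisations)}, J.
Combin. Theory Ser. B \textbf{80} (2000), 80--97.

\bibitem{Perkins}
P.~Perkins, \emph{Bases for equational theories of semigroups}, J.
Algebra \textbf{11} (1969), 298--314.

\bibitem{Soare}
R.~I. Soare, \emph{Recursively enumerable sets and degrees}, Springer,
1987.

\bibitem{Trakhtenbrot}
B.~A. Trakhtenbrot, \emph{The impossibility of an algorithm for the
decision problem for finite domains} (Russian), Dokl. Akad. Nauk SSSR
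\textbf{70} (1950), 569--572.

\end{thebibliography}

\end{document}
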